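\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bp}{\bar\partial}
\newcommand{\tq}{\tilde q}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\Proof}{\smallskip{\bf Proof}.\ }
\newcommand{\Endproof}{\hfill$\Box$}
\newcommand{\sect}[1]{\bigskip\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\no}[1]{\bigskip{\bf #1}}

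\begin{document}
\sloppy

\title{Derived invariance of the flat factor\\ of a holomorphic symplectic variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{\S 1. Introduction}

Homological mirror symmetry \cite{K} suggests that the derived category $D^b(X)$ of a projective Calabi-Yau manifold remembers much of its Ricci flat geometry. The coarsest piece of that geometry is the Beauville-Bogomolov decomposition \cite{Be}: a finite \'etale cover of $X$ is a product of an abelian variety $A$ and of simply connected manifolds with holonomy $Sp$ or $SU$. The dimension of the flat factor,
$$
\tq(X):=\dim A,
$$
is the largest irregularity of a finite \'etale cover of $X$. It determines $\pi_1(X)$ up to commensurability.

The problem of whether the type of this decomposition is a derived invariant goes back to Huybrechts and Nieper-Wisskirchen \cite{HN}, who solved it for abelian varieties and for irreducible symplectic varieties. When the cover is non-trivial there is a basic obstacle. The fundamental group is not a derived invariant \cite{Sc}, so one cannot simply lift an equivalence to the covers. The theorem of Popa and Schnell \cite{PS} controls only the irregularity of $X$ itself.

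For varieties with a holomorphic symplectic form, the cohomological side of the problem is now well understood. Taelman \cite{Ta} proved that the Looijenga-Lunts-Verbitsky (LLV) algebra is a derived invariant. Leijnse \cite{Le} computed this algebra and deduced, under a restriction on its simple factors, the invariance of the rational Hodge structures. Abuaf \cite{Ab} proved that every derived partner of a symplectic variety is symplectic and has the same Hodge numbers. However, a flat fourfold and a non-flat one can have isomorphic real cohomology algebras, with the same Hodge structures (see Sect.\ 6.3). Already in dimension four, it was left open in \cite[Remark 7.19]{Le} whether symplectic varieties of different types can be derived equivalent.

In this paper we prove that, for symplectic varieties of any dimension,
$$
D^b(X)\simeq D^b(Y)\ \ \Longrightarrow\ \ \tq(X)=\tq(Y).
$$
Thus $X$ and $Y$ have commensurable fundamental groups, and if one of them is an \'etale quotient of an abelian variety, so is the other. In dimension four the whole type of the decomposition is a derived invariant.

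Two parts of the general problem are not settled here. We do not treat varieties without a symplectic form. Also, when $\pi_1(X)$ permutes several irreducible symplectic factors, we recover the total dimension of each orbit, but not the number of factors in it.

The proof deforms the kernel of the equivalence, together with the underlying manifolds, in a twistor direction and in a $B$-field direction at once. For very general values of the parameters the support of the kernel becomes so rigid that it transports flatness from $X$ to $Y$. The idea of studying an equivalence on a generic non-algebraic deformation is due to Huybrechts, Macr\`{\i} and Stellari \cite{HMS}; see also \cite{To,HN}, and \cite{Ma1} for twistor deformations of kernels. Our deformation result is a variant of the semiregularity theorem \cite{Blo,BF,Pr}, which was combined with finite group actions and twists by Markman \cite{Ma2}. The analysis of supports adapts Verbitsky's argument for trianalytic subvarieties \cite{V2}.

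Section 2 recalls the LLV algebra and splits it into a flat part and hyperk\"ahler blocks. Sections 3 and 4 contain the analytic input, on deformations of complexes and on their supports. In Section 5 we bring a kernel into a form in which it can be deformed. The main theorem, its corollaries and examples are in Section 6.

\sect{\S 2. An outline of LLV theory}

\no{2.1. Conventions.} Varieties are connected, smooth and projective over $\C$. A variety is {\em symplectic} if it carries a non-degenerate holomorphic 2-form. We denote by $h_X$ the operator acting on $H^i(X)$ by $i-\dim X$, and by $\cI_X$ the real operator acting on $H^{p,q}(X)$ by $\sqrt{-1}(p-q)$. A class $a\in H^2(X,\Q)$ with the hard Lefschetz property defines an $\mathfrak{sl}_2$-triple $(a\cup\,,h_X,f_a)$. These triples generate the {\em LLV algebra} $\fg(X)$ \cite{LL,V1}, which is graded by the eigenvalues of $\mathrm{ad}\,h_X$.

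A Ricci flat K\"ahler metric on a symplectic variety is hyperk\"ahler. By \cite{V1}, the triples of its K\"ahler classes $\omega_I,\omega_J,\omega_K$ generate a subalgebra $\so(4,1)\subset\fg(X)_\R$. Its part of degree zero is $\R h_X\oplus\su(2)$, where $\su(2)$ is spanned by the derivations which $I,J,K$ induce on harmonic forms. The first of these is $\cI_X$. In the vector representation, $h_X$ and $\sqrt{-1}\,\cI_X$ are both semisimple with eigenvalues $2,0,0,0,-2$. Hence
\begin{equation}\label{conj}
h_X \ \mbox{and}\ \sqrt{-1}\,\cI_X\ \mbox{are conjugate by an inner automorphism of}\ \fg(X)_\C .
\end{equation}

\no{2.2. Examples} \cite{LL,V1}. (i) Let $A$ be an abelian variety of dimension at least 2, and put $V=H_1(A,\Q)$. Then
$$
\fg(A)=\so(V\oplus V^*)=\wedge^2V\oplus\mathfrak{gl}(V)\oplus\wedge^2V^*,
$$
with summands of degrees $-2,0,2$. On $H^*(A)=\wedge^*V^*$ the last summand acts by cup product, and $\mathfrak{sl}(V)$ acts by derivations. The cohomological Fourier transform $\mathcal F:H^*(A)\to H^*(\hat A)$ conjugates $\fg(A)$, $h_A$ and $\cI_A$ into $\fg(\hat A)$, $-h_{\hat A}$ and $\cI_{\hat A}$ (see \cite{GLO}).

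(ii) If $S$ is irreducible symplectic, then $\fg(S)=\so(H^2(S,\Q)\oplus U)$. Here $H^2(S,\Q)$ carries the Beauville-Bogomolov form and $U$ is a hyperbolic plane. The element $h_S$ acts by $\pm2$ on the isotropic lines of $U$ and by zero on $H^2(S,\Q)$. The triples of the classes in a non-degenerate subspace $H\subset H^2(S,\Q)$ generate $\so(H\oplus U)$.

\no{2.3. The flat part and the blocks.} By \cite{Be}, a symplectic variety can be written as
$$
X=(A\times S)/G,
$$
where $A$ is an abelian variety, $S$ is a product of irreducible symplectic varieties, and the finite group $G$ acts freely. The action is the product of an action on $A$ and of an action on $S$ which permutes the irreducible factors.

We call the product of the irreducible factors in one $G$-orbit a {\em block} of $X$. We write $S=S_1\times\dots\times S_r$ for the decomposition into blocks, and put $H_j=H^2(S_j,\Q)^G$. This space can be identified with the part of $H^2$ of one irreducible factor which is fixed by the stabilizer of that factor. It is therefore a non-degenerate quadratic space. It contains an ample class, and its complexification contains the symplectic form and its conjugate, so $\dim H_j\geq3$.

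The following is a part of Leijnse's computation \cite{Le}. We include the short proof.

\no{2.3.1. Proposition.} {\em One has
$$
\fg(X)=\fg_{\fl}\times\fg_1\times\dots\times\fg_r,
$$
where $\fg_\fl\subset\fg(A)^G$ is semisimple and acts through $H^*(A)$, while $\fg_j\simeq\so(H_j\oplus U)$ is absolutely simple and acts through $H^*(S_j)$. The components of $h_X$ are $h_A,h_{S_1},\dots,h_{S_r}$, and similarly for $\cI_X$.}

\Proof We have $H^2(X)=H^2(A)^G\oplus H_1\oplus\dots\oplus H_r$. Let $\fg_\fl$ and $\fg_j$ be generated by the triples of the invariant classes on $A$ and on $S_j$. If every component of $a=a_0+\dots+a_r$ has the Lefschetz property on its own factor, then $f_a=\sum f_{a_j}$. Such classes are Zariski dense, $f_a$ depends rationally on $a$, and the $a_j$ can be rescaled independently. So $\fg(X)$ is the image of $\fg_\fl\times\prod\fg_j$.

By 2.2(ii), $\fg_j\simeq\so(H_j\oplus U)$, and $\dim(H_j\oplus U)\geq5$. The algebra $\fg_\fl$ is generated by $(\wedge^2V)^G$ and $(\wedge^2V^*)^G$, so it is stable under transposition with respect to an invariant Euclidean metric. It is also generated by copies of $\mathfrak{sl}_2$, hence it is semisimple. Thus the product is semisimple and generated in degrees $\pm2$, and each of its simple ideals has a non-zero part of degree 2. The whole part of degree 2 is $H^2(X)$, which acts faithfully. \Endproof

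\smallskip
We call $\fg_1,\dots,\fg_r$ the {\em block ideals}. The number $\dim S_j$ is the largest eigenvalue on $H^*(X,\C)$ of the $\fg_j$-component of $\sqrt{-1}\,\cI_X$.

\no{2.4. Equivalences.} For a complex $Q$ on a product $X\times Y$, we denote by $\Psi_Q:H^*(Y,\Q)\to H^*(X,\Q)$ the correspondence given by the Mukai vector $v(Q)=\ch(Q)\sqrt{\mathrm{td}}$. An equivalence $D^b(Y)\simeq D^b(X)$ has a kernel $P$ \cite{Or}, and $\Psi_P$ is an isomorphism intertwining $\cI_Y$ and $\cI_X$.

\no{2.4.1. Theorem} \cite[Theorem A]{Ta}. {\em If $X$ and $Y$ are symplectic, then conjugation by $\Psi_P$ maps $\fg(Y)$ onto $\fg(X)$.}

\sect{\S 3. Deformations of semiregular complexes}

\no{3.1. Twisted superconnections.} Let $Z$ be a compact complex manifold, and let $\cE=\bigoplus\cE^r$ be a smooth graded vector bundle of finite rank. We put
$$
\cA^k=\bigoplus_{q+r=k}\Omega^{0,q}(Z,\End^r\cE)
$$
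and use the Koszul sign rule. A {\em $\bp$-superconnection} is an operator $\bA=\nabla^{0,1}+a$, where $\nabla$ is a connection preserving the grading and $a\in\cA^1$. Its component in $\Omega^{0,0}(Z,\End^1\cE)$ is denoted by $\delta_\bA$.

If $\bA^2=0$, then $(\cE,\bA)$ is locally isomorphic to the Dolbeault complex of a bounded complex of holomorphic vector bundles \cite{Bl,BSW}. Its cohomology sheaves are thus coherent. The union of their supports, which we call the {\em support} of $\bA$, is the set of points $z$ where the complex $(\cE_z,\delta_\bA)$ is not exact.

Suppose, more generally, that $\bA^2=B^{0,2}\cdot\mathrm{id}$ for a closed 2-form $B$. On a fine open cover write $B^{0,2}=\bp\theta_i$ and $\theta_i-\theta_j=\bp f_{ij}$. The operators $\bA-\theta_i$ have square zero, and they are conjugate to each other by the functions $e^{f_{ij}}$. So their cohomology sheaves glue into coherent sheaves twisted by the class $\exp(\pm[B^{0,2}])\in H^2(Z,\cO^*)$. The support of $\bA$ is again a closed analytic subset with the same description.

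\no{3.2. Semiregularity.} Let a finite group $\Gamma$ act on a variety $Z$, not necessarily faithfully, and let $Q$ be an object of the equivariant derived category. Represent $Q$ by a bounded complex $(\cE,\delta)$ of equivariant vector bundles. Choose an invariant connection with $\nabla^{0,1}=\bp$, and put $\bA_0=\bp+\delta$. The elliptic complex $(\cA^*,d=[\bA_0,\cdot\,])$ computes $\Ext^*(Q,Q)$, and $R=[\bA_0,\nabla^{1,0}]$ represents the Atiyah class. The semiregularity map of \cite{BF} is, up to signs,
$$
\tau:\Ext^2(Q,Q)\longrightarrow\bigoplus_pH^{p+2}(Z,\Omega^p_Z),\qquad \tau(o)=[\str(o\,e^R)].
$$
We call $Q$ {\em $\Gamma$-semiregular} if $\tau$ is injective on $\Ext^2(Q,Q)^\Gamma$.

Let $\ev:HH^*(Z)\to\Ext^*(Q,Q)$ be the natural algebra homomorphism from Hochschild cohomology. We identify $HH^*(Z)$ with $\bigoplus H^q(Z,\wedge^pT_Z)$, as a vector space, by the Hochschild-Kostant-Rosenberg isomorphism. This identification is compatible with exterior products. Under it, $\ev$ sends $\xi\in H^q(Z,\wedge^pT_Z)$ to the contraction of $\xi$ with $R^p/p!$ (see \cite[\S4]{Ca} and \cite{Hu}).

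\no{3.2.1. Lemma.} {\em Let $Z=M\times Y$, where $M$ and $Y$ have trivial canonical bundles and $\Gamma$ acts only on $M$. Suppose that $\ev:HH^2(Y)\to\Ext^2(Q,Q)^\Gamma$ is onto and that $\Psi_Q$ is injective. Then $Q$ is $\Gamma$-semiregular.}

\Proof Fix holomorphic volume forms. Serre duality gives a trace $\Tr:\Ext^{\dim Z}(Q,Q)\to\C$. It also gives perfect pairings $\langle\ ,\ \rangle$ between Hochschild cohomology and $\bigoplus H^q(\Omega^p)$ on each of $M$, $Y$ and $Z$. By the above description of $\ev$,
$$
\Tr(\ev(\xi)\circ o)=\langle\xi,[\str(o\,e^R)]\rangle
$$
for all $\xi\in HH^*(Z)$ and $o\in\Ext^*(Q,Q)$.

Let $o=\ev(\eta)$ with $0\neq\eta\in HH^2(Y)$. For $\xi\in HH^*(M)$ we get
$$
\langle\xi\otimes1,\tau(o)\rangle=\Tr\,\ev(\xi\otimes\eta)=\langle\xi\otimes\eta,[\str\,e^R]\rangle .
$$
The tensor $[\str\,e^R]\in H^*(M)\otimes H^*(Y)$ differs from $v(Q)$ by invertible operators on the two factors. As $\Psi_Q$ is injective, its contraction with the non-zero linear form $\langle\eta,\cdot\,\rangle$ is non-zero. So the right hand side is non-zero for some $\xi$. \Endproof

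\no{3.3. The deformation result.} Let $g$ be an invariant K\"ahler metric on $Z$. Let $I_s$ be a smooth family of invariant complex structures, with $s$ near $0\in\R^m$, such that $I_0$ is the given one and $g$ is K\"ahler for all of them. Let $B_s$ be a smooth family of closed invariant complex 2-forms with $B_0=0$.

\no{3.3.1. Proposition.} {\em Suppose that $Q$ is $\Gamma$-semiregular. Suppose also that, for all $s$ and $p$, the class $\ch_p(Q)$ has type $(p,p)$ with respect to $I_s$ and satisfies $[B_s]\cup\ch_p(Q)=0$. Then, for all small $s$, the bundle $\cE$ carries a $\bp$-superconnection $\bA_s$ on $(Z,I_s)$ with $\bA_s^2=B_s^{0,2}$.}

\Proof All forms below are $\Gamma$-invariant. We identify the spaces $\cA^k$ for $I_s$ with those for $I_0$ by projecting onto forms of type $(0,q)$. We use a Sobolev norm $\|\cdot\|=\|\cdot\|_l$ with $l$ large. Constants $C$ do not depend on $s$.

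\smallskip
{\em Step 1: reduction to a harmonic obstruction.} For $a\in\cA^1$ put
$$
F_s(a)=(\nabla^{0,1}_s+\delta+a)^2-B_s^{0,2}\in\cA^2 .
$$
Then $F_0(0)=0$, and the derivative of $F_0$ at zero is $d$. Let $\Pi$ be the $L^2$-projection onto $\mathrm{Im}\,d$. Since $d:\mathrm{Im}\,d^*\to\mathrm{Im}\,d$ is an isomorphism, the implicit function theorem gives $a_s\in\mathrm{Im}\,d^*$ with $\Pi F_s(a_s)=0$ and $\|a_s\|_{l+1}\leq C|s|$. The form $a_s$ is smooth, because it solves the semilinear elliptic equation $d^*F_s(a)+dd^*a=0$.

Put $\bA_s=\nabla_s^{0,1}+\delta+a_s$ and $F=F_s(a_s)$, so that $\|F\|\leq C|s|$. Let $o\in\Ext^2(Q,Q)^\Gamma$ be the harmonic part of $F$. The form $B_s^{0,2}$ is $\bp$-closed, so the Bianchi identity reads $[\bA_s,F]=0$. This gives $\|dF\|_{l-1}\leq C|s|\,\|F\|$. Together with $\Pi F=0$ it yields
\begin{equation}\label{harm}
\|F-o\|\leq C|s|\,\|F\| .
\end{equation}

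{\em Step 2: a Chern-Weil identity.} Give a form of $I_s$-type $(p,q)$ with values in $\End^r\cE$ the weight $q+r-p$. The operators $\bA_s$ and $\nabla_s^{1,0}$ have weights $1$ and $-1$. Hence
$$
\Theta:=(\bA_s+\nabla^{1,0}_s)^2-B_s=F+R_s+R'_s,
$$
with summands of weights $2$, $0$ and $-2$. Moreover $\|R_s-R\|\leq C|s|$, and $R'_s$ is bounded.

By \cite{Qu}, the form $\str\,e^\Theta$ is closed, and its class is
$$
e^{-[B_s]}\sum_p(-2\pi\sqrt{-1})^p\,\ch_p(Q)=\sum_p(-2\pi\sqrt{-1})^p\,\ch_p(Q).
$$
This class has weight zero. The harmonic projection $\mathsf H$ of $g$ preserves $I_s$-types, so it kills the part of $\str\,e^\Theta$ of weight 2. That part is the sum of $\str(Fe^{R_s})$ and of terms which contain $F$ at least twice. Therefore
$$
\|\mathsf H\,\str(Fe^{R_s})\|\leq C\|F\|^2 .
$$
The form $\mathsf H\,\str(o\,e^R)$ represents $\tau(o)$. Using (\ref{harm}) and the bound on $R_s-R$, we obtain $\|\tau(o)\|\leq C|s|\,\|F\|$. By semiregularity $\|o\|\leq C\|\tau(o)\|$. Then (\ref{harm}) gives $\|F\|\leq C|s|\,\|F\|$, and so $F=0$ for small $s$. \Endproof

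\sect{\S 4. Supports of generically twisted complexes}

\no{4.1. Partial twistor families.} Let $Z=A\times S\times Y$ be a product of compact connected K\"ahler manifolds, where $A$ is a flat torus. Let $E_A$ and $E_Y$ be parallel subbundles of the real tangent bundles of $A$ and $Y$. Assume that each of them carries a parallel orthogonal quaternionic structure $(I,J,K)$, where $I$ is the given complex structure. Put $E=E_A\oplus E_Y$.

The unit quaternions $u\in SU(2)$ act on $E$, and we let them act trivially on $E^\perp$. This action is parallel, so it induces an action on the algebra $H^*(Z,\R)$. Conjugating the complex structure of $Z$ by $u$, we get a complex structure $I_u$ for which the metric is again K\"ahler. We denote its K\"ahler form by $\omega_u$. On $E$ the structures $I_u$ run through the unit sphere in the span of $I,J,K$, and on $E^\perp$ they are all equal.

Let $\omega_J$ be the parallel 2-form on $Y$ which equals $g(J\cdot,\cdot)$ on $E_Y$ and has kernel $E_Y^\perp$. Let $\omega'$ be any constant real 2-form on $A$, and put $\beta=\omega_J-\omega'$.

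\no{4.1.1. Proposition.} {\em Let $\cE$ be a smooth graded bundle on $Z$ such that $\sum(-1)^r\ch(\cE^r)$ is non-zero on the fibres of $Z\to Y$. Suppose that, for all $(u,t)$ near $(1,0)\in SU(2)\times\R$, it carries a $\bp$-superconnection $\bA$ on $(Z,I_u)$ with
$$
\bA^2=2\pi\sqrt{-1}\,t\,\beta^{0,2}.
$$
Then the Levi-Civita connection on $E_Y$ is flat.}

\Proof We may assume that $E_Y\neq0$, so that $\dim Y\geq2$.

\smallskip
{\em Step 1: choice of the parameters.} The differences of the derivations induced by the various $I_u$ span $\su(2)$. So a class which is not $SU(2)$-invariant can have type $(p,p)$ for $I_u$ only when $u$ lies in a proper real analytic subset. Hence we can choose $u$ near $1$ so that every rational class of type $(p,p)$ for $I_u$ is $SU(2)$-invariant. From now on types refer to $I_u$.

Put $\xi_j=\beta^{2,0}\wedge\omega_u^{j}$. These forms are parallel. Choose a small $t$ different from all the numbers
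\begin{equation}\label{ratios}
\int_Zc'\,\xi_j\ \Big/\int_Zc\,\beta\,\xi_j,\qquad c,c'\in H^*(Z,\Q),\ \ j\geq0,
\end{equation}
whose denominators do not vanish. There are only countably many of them.

The support of $\bA$ meets every fibre of $Z\to Y$. Otherwise $(\cE,\delta_\bA)$ would be exact along that fibre, and its Chern character would vanish there. So the support has an irreducible component $W$ which maps onto $Y$. Let $w=\dim W$.

\smallskip
{\em Step 2: $\beta^{2,0}$ vanishes on $W$.} Let $\nu:\tilde W\to Z$ be a resolution of $W$. The pull-back of some cohomology sheaf of $\bA$ is a twisted coherent sheaf of rank $r>0$ on $\tilde W$. Its determinant trivializes the $r$-th power of the twisting class. By the exponential sequence, $rt\,\nu^*\beta$ has the same image in $H^2(\tilde W,\cO)$ as some $\lambda\in H^2(\tilde W,\Z)$. Pairing with the form $\xi_{w-2}$, which has type $(w,w-2)$, gives
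$$
rt\int_Z[W]\,\beta\,\xi_{w-2}=\int_Z\nu_*\lambda\ \xi_{w-2}.
$$
As $t$ is not among the numbers (\ref{ratios}), the integral on the left vanishes. It equals $\int_W\beta^{2,0}\wedge\overline{\beta^{2,0}}\wedge\omega_u^{w-2}$, so $\beta^{2,0}$ restricts to zero on the smooth locus $W^\circ$.

\smallskip
{\em Step 3: a parallel subbundle.} The class $[W]$ is $SU(2)$-invariant, and the classes $[\omega_{u'}]$ form one orbit. Hence
$$
\int_W\omega_{u'}^w=\int_W\omega_u^w=w!\,\mathrm{vol}(W)\qquad\mbox{for all }u'\in SU(2).
$$
By the equality case of Wirtinger's inequality, $TW^\circ$ is preserved by every $I_{u'}$. Taking differences, we see that it is preserved by $I,J,K$, extended by zero on $E^\perp$. It is then also preserved by the projector $-I^2$ onto $E$. So $D:=TW^\circ\cap E$ is a quaternionic subbundle, and it is the image of $TW^\circ$ under this projector.

Let $\mathrm{II}$ be the second fundamental form of $W^\circ$. A parallel skew endomorphism $L$ preserving $TW^\circ$ satisfies $\mathrm{II}(x,Ly)=L\,\mathrm{II}(x,y)$. As $\mathrm{II}$ is symmetric,
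$$
IJ\,\mathrm{II}(x,y)=\mathrm{II}(Ix,Jy)=JI\,\mathrm{II}(x,y).
$$
Hence $\mathrm{II}(x,Ky)=K\,\mathrm{II}(x,y)=0$, that is, $\mathrm{II}(\,\cdot\,,D)=0$. Since $E$ is parallel, it follows that $D$ is a parallel subbundle of $TZ|_{W^\circ}$.

\smallskip
{\em Step 4: the curvature.} On $E_Y$ the form $\beta^{2,0}+\beta^{0,2}$ equals $g(J'\cdot,\cdot)$, where $J'$ is the component of $J$ orthogonal to $uIu^{-1}$. For $u$ near $1$ we have $J'\neq0$, so this form is non-degenerate on every quaternionic subspace of $E_Y$. By Step 2, $D\cap E_Y=0$.

Let $x,x'\in TW^\circ$, and let $y=y_A+y_Y\in D$. By Step 3 the curvature operator $\mathsf R(x,x')$ of $Z$ preserves $D$. As $A$ is flat,
$$
\mathsf R(x,x')y=\mathsf R^Y(x_Y,x'_Y)\,y_Y\ \in\ D\cap E_Y=0 .
$$
At a point where $W^\circ\to Y$ is a submersion, $x_Y$ and $x'_Y$ are arbitrary, and $y_Y$ is an arbitrary vector of $E_Y$. The images of such points are dense in $Y$. \Endproof

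\sect{\S 5. Normalization of the kernel}

\no{5.1. Frames.} Let $X=(A\times S)/G$ and $Y$ be symplectic varieties, and let $P$ be the kernel of an equivalence $D^b(Y)\simeq D^b(X)$. We identify $\fg(Y)$ with $\fg(X)$ by Theorem 2.4.1, so that $\cI_Y=\cI_X$. In this section we assume that
\begin{equation}\label{bad}
\mbox{a block ideal }\fh=\so(H\oplus U)\mbox{ of }\fg(Y)\mbox{ lies in the flat part of }\fg(X).
\end{equation}
In Section 6 we shall see that this is impossible.

Let $\cI_\fh$ be the $\fh$-component of $\cI_Y$, and let $N\subset H\oplus U$ be the space of rational vectors which it kills. This is the sum of $U$ and of the space of Hodge classes in $H$. The latter contains an ample class, so by the Hodge index theorem $N$ is non-degenerate, of dimension at least 3.

A {\em frame} is an ordered pair $(\ell_-,\ell_+)$ of non-orthogonal isotropic lines in $N$. We identify it with the element $k\in\fh$ which acts by $\pm2$ on $\ell_\pm$ and by zero on their orthogonal complement. The $\fh$-component $k_Y$ of $h_Y$ is a frame. So is the $\fh$-component $k_X$ of $h_X$. Indeed, it is rational, and by (\ref{conj}) it is conjugate to $k_Y$ by an inner automorphism of $\fh_\C$. Its two non-zero eigenlines are preserved by $\cI_\fh$, whose eigenvalues are imaginary, so they lie in $N$.

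\no{5.2. Models.} A {\em model with frame $k$} consists of the following data:
\begin{itemize}
\item an abelian variety $A'$ of the same dimension as $A$;
\item a finite group $\Gamma$ acting on $A'$ and on $S$, and trivially on $Y$;
\item an equivariant complex $Q$ on $A'\times S\times Y$;
\item a homomorphism $\iota:\fh\to\fg(A')^\Gamma$.
\end{itemize}
The actions need not be faithful or fix the origin. We require that
\begin{itemize}
\item[(i)] $\ev:HH^2(Y)\to\Ext^2(Q,Q)^\Gamma$ is onto;
\item[(ii)] $\Psi_Q$ is injective, and $\Psi_Q\circ x=(\iota(x)\otimes1)\circ\Psi_Q$ for all $x\in\fh$;
\item[(iii)] $h_{A'}-\iota(k)$ and $\cI_{A'}-\iota(\cI_\fh)$ commute with $\iota(\fh)$.
\end{itemize}

The pull-back $Q$ of $P$ to $A\times S\times Y$, together with $\Gamma=G$ and the inclusion $\fh\subset\fg_\fl$, is a model with frame $k_X$. Condition (i) holds because $HH^*(Y)\simeq\Ext^*(P,P)=\Ext^*(Q,Q)^G$. Conditions (ii) and (iii) follow from Proposition 2.3.1, since $\fh$ is an ideal of $\fg_\fl$.

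\no{5.2.1. Lemma.} {\em If there is a model with frame $(\ell_-,\ell_+)$, then there are models with
\begin{itemize}
\item[(a)] any frame of the form $(\ell,\ell_+)$;
\item[(b)] the frame $(\ell_+,\ell_-)$.
\end{itemize}}

\Proof We begin with two remarks. First, a model can be pulled back along the multiplication map $[m]:A'\to A'$. The group $\Gamma$ is replaced by its extension by $A'[m]$ consisting of all lifts, and the invariant part of $\Ext^2$ does not change. The operator $[m]^*$ acts on $H^i(A')$ by $m^i$. It normalizes $\fg(A')$ and commutes with $h_{A'}$ and $\cI_{A'}$. After conjugating $\iota$ by it, we get a model with the same frame.

Second, if the isomorphism class of a line bundle on a variety is invariant under a finite group $\Gamma$, then the bundle is equivariant for a finite central extension of $\Gamma$. This is because $H^2(\Gamma,\C^*)$ is torsion.

All functors used below act on the factor $A'$ only, so they commute with the action of $HH^*(Y)$.

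\smallskip
(a) There is $b\in\fh$ with $[k,b]=2b$, $[\cI_\fh,b]=0$ and $e^{-b}\ell_-=\ell$. It has the form $x\wedge y$ with $x\in\ell_+$ and $y\in N$. By (iii), $\lambda=\iota(b)$ is a $\Gamma$-invariant rational class of type $(1,1)$ on $A'$.

Choose $m>0$ and an invariant line bundle $L_0$ of class $m\lambda$. The bundle $[m]^*L_0$ has an $m$-th root $L_1$, of class $[m]^*\lambda$. The extended group moves $L_1$ only by $m$-torsion line bundles, and these are killed by $[m]^*$. So $L=[m]^*L_1$ is invariant under the twice extended group, and $c_1(L)=[m^2]^*\lambda$.

Put $Q'=L\otimes[m^2]^*Q$. This complex is equivariant for a finite group, it satisfies (i), and
$$
\Psi_{Q'}=[m^2]^*\circ e^\lambda\circ\Psi_Q .
$$
Conjugating $\iota$ by $[m^2]^*e^\lambda$, we get a model with frame $e^{-b}ke^{b}=(\ell,\ell_+)$.

\smallskip
(b) Let $m=|\Gamma|$. Since $m$ kills $H^1(\Gamma,A')$, we can choose the origin so that the translation parts of all elements of $\Gamma$ lie in $A'[m]$. Let $\Gamma$ act on the dual variety $\hat A'$ by the inverse transposes of the linear parts.

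Let $\cP$ be the Poincar\'e bundle. The bundle $\cP_m=(1\times[m])^*\cP\simeq\cP^{\otimes m}$ is invariant under the linear parts and under all $m$-torsion translations of $A'\times\hat A'$. So it is equivariant for a finite central extension $\Gamma'$ of $\hat A'[m]\rtimes\Gamma$. Let $Q'$ be the direct image of $Q\otimes\cP_m$ on $\hat A'\times S\times Y$. It is $\Gamma'$-equivariant, and it is the pull-back along $[m]$ of the Fourier transform of $Q$.

The Fourier transform is an equivalence \cite{Mu}. Hence the natural $\Gamma'$-equivariant map $\Ext^2(Q,Q)\to\Ext^2(Q',Q')$ is an isomorphism onto the $\hat A'[m]$-invariants, and (i) holds for $Q'$. Moreover $\Psi_{Q'}=[m]^*\circ\mathcal F\circ\Psi_Q$. Conjugating $\iota$ by $[m]^*\mathcal F$ and using 2.2(i), we get a model with frame $-k$. \Endproof

\no{5.2.2. Proposition.} {\em Under assumption (\ref{bad}) there is a model with frame $k_Y$.}

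\Proof Write $k_X=(\ell_-,\ell_+)$ and $k_Y=(\ell'_-,\ell'_+)$. The isotropic lines in $N$ are the rational points of a smooth quadric of positive dimension, and they are Zariski dense in it. So one of them, say $\ell$, is orthogonal neither to $\ell_+$ nor to $\ell'_+$. Apply Lemma 5.2.1 along the chain
$$
(\ell_-,\ell_+),\ \ (\ell,\ell_+),\ \ (\ell_+,\ell),\ \ (\ell'_+,\ell),\ \ (\ell,\ell'_+),\ \ (\ell'_-,\ell'_+).
$$
\Endproof

\sect{\S 6. Derived invariance of the flat factor}

\no{6.1. The main result.} We now put the pieces together.

\no{6.1.1. Theorem.} {\em Let $X$ and $Y$ be symplectic varieties with $D^b(X)\simeq D^b(Y)$. Then
$$
\tq(X)=\tq(Y),
$$
and there is a dimension preserving bijection between the blocks of $X$ and the blocks of $Y$.}

\Proof A block ideal of $\fg(Y)$ is simple, so it is either a block ideal of $\fg(X)$ or contained in the flat part. It is enough to exclude the second case. Indeed, by symmetry the block ideals of $X$ and $Y$ then coincide. Corresponding blocks have equal dimensions by the remark after Proposition 2.3.1, and $\dim X=\dim Y$ gives $\tq(X)=\tq(Y)$.

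So assume (\ref{bad}). Let $T$ be the block of $Y$ corresponding to $\fh$, and let $(A',\Gamma,Q,\iota)$ be a model with frame $k_Y$. By (iii), the homomorphism $\iota$ preserves degrees. By (i), (ii) and Lemma 3.2.1, the complex $Q$ is $\Gamma$-semiregular.

\smallskip
{\em The twistor family.} Choose a hyperk\"ahler metric on $Y$, and let $E_Y$ be the parallel quaternionic subbundle tangent to $T$. By 2.1 and 2.3, the resulting action of $SU(2)$ on $H^*(Y,\R)$ is generated by a subalgebra $\su(2)\subset\fh_\R$ of degree zero, which contains $\cI_\fh$. The map $\iota$ sends it to $\mathfrak{sl}(V)$, where $V=H_1(A',\R)$. This defines an action of $SU(2)$ on $V$ which commutes with $\Gamma$.

By (iii) we have $\cI_{A'}=\iota(\cI_\fh)+\mathcal C$, where $\mathcal C$ commutes with $SU(2)$. The operator $\mathcal C$ is semisimple, being a difference of commuting semisimple operators. Consider an irreducible summand of $V_\C$ of highest weight $n$ on which $\mathcal C$ acts by the scalar $c\sqrt{-1}$. Since $\cI_{A'}^2=-1$ on $V$, all the numbers $c+n,\ c+n-2,\ \dots,\ c-n$ are equal to $\pm1$. So either $n=0$, or $n=1$ and $c=0$.

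Thus $V=E_{A'}\oplus V^{SU(2)}$, where both summands are complex subspaces and $SU(2)$ acts on $E_{A'}$ through a quaternionic structure extending the complex one. By averaging, we choose a flat K\"ahler metric on $A'$ invariant under $SU(2)$ and $\Gamma$. We also choose a $\Gamma$-invariant K\"ahler metric on $S$. Then $Z=A'\times S\times Y$ is as in 4.1, and the complex structures $I_u$ are $\Gamma$-invariant.

\smallskip
{\em The Chern character.} By (ii), the class $v(Q)$ is $SU(2)$-invariant. It is a Hodge class for $I_1$, hence for every $I_u$. The Chern classes of $(Z,I_u)$ do not depend on $u$, so $\ch(Q)$ is also a Hodge class for every $I_u$.

Cup product with $[\omega_J]$ is an element of $\fh_\R$ of degree 2. Its image under $\iota$ is cup product with a constant $\Gamma$-invariant real 2-form $\omega'$ on $A'$. Put $\beta=\omega_J-\omega'$. Condition (ii) says that $[\beta]\cup v(Q)=0$, and so $[\beta]\cup\ch(Q)=0$.

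\smallskip
{\em The contradiction.} We can now apply Proposition 3.3.1 with $s=(u,t)$ and $B_s=2\pi\sqrt{-1}\,t\beta$. It provides the superconnections required in Proposition 4.1.1. The restriction of $\ch(Q)$ to a fibre of $Z\to Y$ is non-zero, because $\Psi_Q$ does not kill the class of a point. Hence $E_Y$ is flat. Then $T$ is a compact, simply connected, flat manifold of positive dimension, which is impossible. \Endproof

\no{6.2. Consequences.} By \cite[Proposition 3.5]{Ab}, a variety derived equivalent to a symplectic variety is symplectic. So the hypothesis is needed on one side only.

\no{6.2.1. Corollary.} {\em Let $X$ be a symplectic variety, and let $Y$ be any variety with $D^b(X)\simeq D^b(Y)$.
\begin{itemize}
\item[(i)] The groups $\pi_1(X)$ and $\pi_1(Y)$ have isomorphic subgroups of finite index.
\item[(ii)] If $X$ is an \'etale quotient of an abelian variety, then so is $Y$.
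\item[(iii)] If $X$ is simply connected, then so is $Y$.
\item[(iv)] If $\dim X=4$, then the universal covers of $X$ and $Y$ are of the same one of the following types: $\C^4$, the product of $\C^2$ and a K3 surface, a product of two K3 surfaces, an irreducible symplectic fourfold.
\end{itemize}}

\Proof The group $\pi_1(X)$ contains $\Z^{2\tq(X)}$ with finite index, which gives (i). The property in (ii) means that $\tq(X)=\dim X$.

Suppose that a symplectic variety has $\tq=0$, so that it equals $S/G$. The cohomology $H^*(S,\cO)$ has a basis of monomials in the conjugates of the components of an invariant symplectic form. Every element of $G$ permutes this basis and fixes $1$. Its holomorphic Lefschetz number is therefore positive, and it has a fixed point. So $G$ is trivial and the blocks are the irreducible factors. This proves (iii). It also proves (iv), since the first two types there are characterized by $\tq=4$ and $\tq=2$. \Endproof

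\no{6.3. Examples.} (i) Let $A_1$ be an abelian surface with a symplectic group automorphism of order 3. Let $S$ be a projective K3 surface with a symplectic automorphism of order 7. In both cases the invariant cohomology has Betti numbers $1,0,4,0,1$, and the intersection form on its middle part has signature $(3,1)$ (see \cite{Ni} for $S$). Let $\Z/3$ and $\Z/7$ act by translations on an abelian surface $A_2$, and put
$$
X=(A_1\times A_2)/(\Z/3),\qquad Y=(S\times A_2)/(\Z/7).
$$
These symplectic fourfolds have isomorphic real cohomology algebras, with the same Hodge structures. Both have real LLV algebra $\so(4,2)\times\so(4,4)$. But $\tq(X)=4$ and $\tq(Y)=2$, so no projective deformations of $X$ and $Y$ are derived equivalent.

\smallskip
(ii) The theorem does not extend to orbifolds. For an abelian surface $A$, the flat orbifold $[A/\pm1]$ is derived equivalent to the Kummer K3 surface \cite{BKR}. In this case the Mukai vector of the kernel, pulled back to $A$, does not see the twisted sectors, so the map $\Psi_Q$ of 5.2 is not injective.

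{\small
\begin{thebibliography}{BSW}

\bibitem[Ab]{Ab} R.\ Abuaf, {\em Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties}, arXiv:2611.11708.

\bibitem[Be]{Be} A.\ Beauville, {\em Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J.\ Diff.\ Geom.\ {\bf 18} (1983); {\em Some remarks on K\"ahler manifolds with $c_1=0$}, Progr.\ Math.\ {\bf 39}, Birkh\"auser, 1983.

\bibitem[BSW]{BSW} J.-M.\ Bismut, S.\ Shen and Z.\ Wei, {\em Coherent sheaves, superconnections, and Riemann-Roch-Grothendieck}, Progr.\ Math.\ {\bf 347}, Birkh\"auser, 2023.

\bibitem[Blo]{Blo} S.\ Bloch, {\em Semi-regularity and de Rham cohomology}, Invent.\ Math.\ {\bf 17} (1972).

\bibitem[Bl]{Bl} J.\ Block, {\em Duality and equivalence of module categories in noncommutative geometry}, CRM Proc.\ Lecture Notes {\bf 50}, AMS, 2010.

\bibitem[BKR]{BKR} T.\ Bridgeland, A.\ King and M.\ Reid, {\em The McKay correspondence as an equivalence of derived categories}, J.\ Amer.\ Math.\ Soc.\ {\bf 14} (2001).

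\bibitem[BF]{BF} R.-O.\ Buchweitz and H.\ Flenner, {\em A semiregularity map for modules and applications to deformations}, Compositio Math.\ {\bf 137} (2003).

\bibitem[Ca]{Ca} A.\ C\u{a}ld\u{a}raru, {\em The Mukai pairing II: the Hochschild-Kostant-Rosenberg isomorphism}, Adv.\ Math.\ {\bf 194} (2005).

\bibitem[GLO]{GLO} V.\ Golyshev, V.\ Lunts and D.\ Orlov, {\em Mirror symmetry for abelian varieties}, J.\ Algebraic Geom.\ {\bf 10} (2001).

\bibitem[Hu]{Hu} S.\ Huang, {\em A note on a question of Markman}, J.\ Pure Appl.\ Algebra {\bf 225} (2021).

\bibitem[HMS]{HMS} D.\ Huybrechts, E.\ Macr\`{\i} and P.\ Stellari, {\em Stability conditions for generic K3 categories}, Compositio Math.\ {\bf 144} (2008); {\em Derived equivalences of K3 surfaces and orientation}, Duke Math.\ J.\ {\bf 149} (2009).

\bibitem[HN]{HN} D.\ Huybrechts and M.\ Nieper-Wisskirchen, {\em Remarks on derived equivalences of Ricci-flat manifolds}, Math.\ Z.\ {\bf 267} (2011).

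\bibitem[K]{K} M.\ Kontsevich, {\em Homological algebra of mirror symmetry}, Proc.\ ICM (Z\"urich, 1994), Birkh\"auser, 1995.

\bibitem[Le]{Le} D.\ Leijnse, {\em Varieties admitting a holomorphic symplectic form: LLV algebras and derived equivalences}, arXiv:2605.26398.

\bibitem[LL]{LL} E.\ Looijenga and V.\ Lunts, {\em A Lie algebra attached to a projective variety}, Invent.\ Math.\ {\bf 129} (1997).

\bibitem[Ma1]{Ma1} E.\ Markman, {\em Rational Hodge isometries of hyper-K\"ahler varieties of $K3^{[n]}$ type are algebraic}, Compositio Math.\ {\bf 160} (2024).

\bibitem[Ma2]{Ma2} E.\ Markman, {\em Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds}, arXiv:2502.03415.

\bibitem[Mu]{Mu} S.\ Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math.\ J.\ {\bf 81} (1981).

\bibitem[Ni]{Ni} V.\ Nikulin, {\em Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov.\ Mat.\ Obshch.\ {\bf 38} (1979).

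\bibitem[Or]{Or} D.\ Orlov, {\em Equivalences of derived categories and K3 surfaces}, J.\ Math.\ Sci.\ {\bf 84} (1997).

\bibitem[PS]{PS} M.\ Popa and C.\ Schnell, {\em Derived invariance of the number of holomorphic 1-forms and vector fields}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ {\bf 44} (2011).

\bibitem[Pr]{Pr} J.\ Pridham, {\em Semiregularity as a consequence of Goodwillie's theorem}, Forum Math.\ Sigma {\bf 12} (2024).

\bibitem[Qu]{Qu} D.\ Quillen, {\em Superconnections and the Chern character}, Topology {\bf 24} (1985).

\bibitem[Sc]{Sc} C.\ Schnell, {\em The fundamental group is not a derived invariant}, in: Derived categories in algebraic geometry, EMS, 2012.

\bibitem[Ta]{Ta} L.\ Taelman, {\em Derived equivalences of hyperk\"ahler varieties}, Geom.\ Topol.\ {\bf 27} (2023).

\bibitem[To]{To} Y.\ Toda, {\em Deformations and Fourier-Mukai transforms}, J.\ Diff.\ Geom.\ {\bf 81} (2009).

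\bibitem[V1]{V1} M.\ Verbitsky, {\em Action of the Lie algebra $SO(5)$ on the cohomology of a hyperk\"ahler manifold}, Funct.\ Anal.\ Appl.\ {\bf 24} (1990); {\em Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom.\ Funct.\ Anal.\ {\bf 6} (1996).

\bibitem[V2]{V2} M.\ Verbitsky, {\em Tri-analytic subvarieties of hyperkaehler manifolds}, Geom.\ Funct.\ Anal.\ {\bf 5} (1995).

\end{thebibliography}
}

\end{document}
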